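# Thermodynamic uncertainty relation in a magnetic field at finite mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lorentz force can lower the bound in the thermodynamic uncertainty relation from 1 to $1/(1+B_0^2)$, where $B_0$ is the ratio of field to friction. This weaker bound is known for overdamped motion and, at finite mass, for an isotropic planar trap. We prove it for an underdamped particle in up to three dimensions under any stable linear force. It holds for arbitrary mass and friction tensors, for every linear current, and arbitrarily far from equilibrium. For any number of linearly coupled particles, we prove a bound that depends only on $B_0$ and is optimal within a factor of four. For nonlinear forces and inhomogeneous fields, $1/(1+B_0^2)$ is the sharp bound in linear response. Finally, the winding number in a rotationally symmetric trap obeys the usual relation at every field.

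## I. Introduction

A steady current can be made precise only at the price of dissipation. The thermodynamic uncertainty relation expresses this price as $\mathcal Q\ge1$, where the uncertainty product $\mathcal Q$ combines the relative fluctuations of the current with the entropy production rate [1,2].

A magnetic field can break this relation. Chun, Fischer and Seifert solved an underdamped particle in an isotropic planar harmonic trap driven by a torque [3]. For the work current they found $\mathcal Q\ge1/(1+B_0^2)$, and they asked whether a universal bound of comparable simplicity exists. They treated a three-dimensional variant and the winding number current only numerically. Park and Park then proved the same bound for general forces and currents in the limit of vanishing mass [4].

At finite mass, the general results involve more than the entropy production and the field. They add dynamical activity [5], or local accelerations, velocity statistics and the mean Lorentz force [6]. Others replace the mean current by a response coefficient [7,8] or require the dynamics in the reversed field [9]. In linear response, $\mathcal Q\ge1/(1+s_L^2)$, where the asymmetry index $s_L$ of the Onsager matrix has to be bounded separately for each class of systems [10]. Some restriction is unavoidable, because a nonlinear underdamped clock violates $\mathcal Q\ge1$ even without a field [11].

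In this paper, we derive bounds at finite mass that depend on $B_0$ alone. Section III treats linear forces at any distance from equilibrium and contains the main results, Eqs. (6) and (9). Section IV treats nonlinear forces near equilibrium and the winding number.

## II. Model

We consider $d$ coordinates $x$ with velocities $v$ in a bath at temperature $T$,

$$\dot x=v,\qquad M\dot v=-Kx-\Gamma v+\xi,\qquad \Gamma=\gamma+B. \tag{1}$$

The mass matrix $M$ and the friction matrix $\gamma$ are symmetric and positive definite. The antisymmetric matrix $B$ describes the Lorentz force. The Gaussian noise obeys $\langle\xi(t)\xi(t')^{\rm T}\rangle=2T\gamma\,\delta(t-t')$.

The real matrix $K$ is arbitrary, provided that the system is stable, meaning that all zeros of $\det(z^2M+z\Gamma+K)$ have negative real part. All averages refer to the steady state. We set $k_{\rm B}=T=1$.

The field strength is measured by the operator norm

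$$B_0=\|\gamma^{-1/2}B\gamma^{-1/2}\|=\tan\alpha ,\qquad 0\le\alpha<\pi/2. \tag{2}$$

For one particle of unit charge with scalar friction, $B_0=|\mathbf B|/\gamma$ and $\alpha$ is the Hall angle.

A linear current is

$$J(t)=\int_0^t dt'\; v\cdot Wx \tag{3}$$

with a real matrix $W$. We take $W$ to be antisymmetric, since its symmetric part only adds a boundary term. Let $j_W$ be the mean rate of $J$ and let $D_W=\lim_{t\to\infty}\operatorname{Var}J(t)/2t$.

The work of the nonconservative force corresponds to $W=N\equiv(K^{\rm T}-K)/2$. The entropy production rate is therefore $\sigma=j_N$. For $j_W\neq0$, the uncertainty product is

$$\mathcal Q_W=\sigma D_W/j_W^2 . \tag{4}$$

Both $\mathcal Q_W$ and $B_0$ are invariant under linear changes of coordinates. We may thus choose either $\gamma=1$ or $M=1$.

Define $Z(\omega)=K-\omega^2M-i\omega\Gamma$ and $\chi=Z^{-1}$. By stability, $\chi$ is analytic in the closed upper half plane. The spectral density of $x$ is $S=2\chi\gamma\chi^\dagger$. With $\int_\omega\equiv\int_{-\infty}^\infty d\omega/2\pi$, Wick's theorem gives

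$$j_W=\int_\omega\hat\jmath,\qquad \hat\jmath(\omega)=\operatorname{tr}(i\omega WS),\qquad D_W=\int_\omega\operatorname{tr}\!\big[(i\omega WS)^2\big]. \tag{5}$$

The real function $\hat\jmath$ resolves the mean current by frequency.

## III. Effect of inertia on the magnetic uncertainty relation

For $d\le3$, every stable system (1) and every linear current satisfy

$$\boxed{\;\mathcal Q_W>\frac1{1+B_0^2}\;} \tag{6}$$

This follows from an exact decomposition of the diffusion coefficient. Take $d=3$ and $\gamma=1$, and write $Wx=w\times x$ and $Nx=n\times x$. Define

$$a=Zw,\qquad b=(\Gamma^{\rm T})^{-1}Z^{\rm T}n,\qquad \mu=\frac{8\omega^2}{|\det Z|^2}.$$

As derived in Appendix A,

$$D_W=\frac{j_W^2}{(1+B_0^2)\,\sigma}+\int_\omega\hat\jmath^{\,2}+\int_\omega\mu\,\Big|a-\frac{j_W}{\sigma}\,b\Big|^2 . \tag{7}$$

Both integrals are nonnegative, and the first is positive when $j_W\ne0$. This proves (6). The derivation does not require the dynamics in the reversed field to be stable.

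A planar system is included by adding an uncoupled third coordinate. Then $W$ is proportional to $N$ and $a=(j_W/\sigma)b$, so that

$$\mathcal Q_W=\frac1{1+B_0^2}+\frac{\sigma}{j_W^2}\int_\omega\hat\jmath^{\,2}\qquad(d=2). \tag{8}$$

The excess over the bound is thus the entropy production rate divided by the bandwidth of the current.

The constant in (6) cannot be improved. It is approached in the model of Ref. [3] at small mass, when the ratio of torque to trap stiffness equals $B_0$. Equation (6) also covers the three-dimensional variant of that model, including the work done by each torque separately.

The bound extends to systems that separate into independent blocks with $d\le3$. An example is a network of identical beads joined by isotropic springs in a common linear force field. The mean currents and entropy production rates of the blocks add, and Eq. (5) gives $D_W\ge\sum_kD_k$. The Cauchy–Schwarz inequality then yields (6).

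A general network, with unequal masses and charges or with hydrodynamic couplings, does not separate in this way. For every $d$, every stable system (1) and every linear current, we prove in Appendix B that

$$\boxed{\;\mathcal Q_W\ge\frac{1-\sin\alpha}{1+\sin^2\alpha}>\frac1{4(1+B_0^2)}\;} \tag{9}$$

No bound can exceed $1/(1+B_0^2)=1-\sin^2\alpha$. Hence (9) is optimal up to the factor $(1+\sin\alpha)(1+\sin^2\alpha)$, which is below four and tends to one at weak field. Neither inertia nor the number of particles can change the $B_0^{-2}$ scaling.

At zero field, (9) is the usual relation. A related result for heat conduction through harmonic networks was obtained in Ref. [12].

## IV. Uncertainty product for nonlinear forces

We now replace $-Kx$ by a general force $F(x)$ and let $B$ depend on $x$. The parameter $B_0$ becomes the supremum of (2) over $x$. We admit any current $\dot J=\Lambda(x)\cdot v$ and choose $M=1$.

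Let $\mathcal L$ be the generator, $P$ the stationary density, and $\phi$ the solution of $-\mathcal L\phi=\dot J-j$. We assume that $P$ and $\phi$ are smooth and that boundary terms vanish on integration by parts. The diffusion coefficient has the standard representation (see, e.g., Ref. [8])

$$D=\int dx\,dv\;P(x,v)\,\nabla_v\phi\cdot\gamma\nabla_v\phi . \tag{10}$$

Let $\tilde D$ be the same integral with $P(x,-v)$ in place of $P(x,v)$. Appendix C shows that, at any driving strength,

$$\mathcal Q\ge\frac1{1+B_0^2}\,\frac{D}{\tilde D}. \tag{11}$$

Now take $F=-\nabla U+\epsilon f$. Assume that both integrals are continuous at $\epsilon=0$ and that $D>0$ there. The Gibbs distribution is even in $v$, so $\tilde D/D\to1$ and

$$\liminf_{\epsilon\to0}\mathcal Q\ge\frac1{1+B_0^2}. \tag{12}$$

This holds for any masses, interactions and field profile. The minimum of $\mathcal Q$ over affinities and currents is $1/(1+s_L^2)$ [10], so (12) implies $s_L\le B_0$.

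A free particle in a plane under a constant force attains (12) at every mass. With $\gamma=1$ and drift velocity $\bar v$, its displacement along $\bar v$ has $j=|\bar v|$ and $D=1/(1+B_0^2)$, while $\sigma=|\bar v|^2$.

Some currents keep the usual bound. Consider a planar particle with scalar mass $m$ and friction $\gamma$ in any central potential $U(r)$ and any perpendicular field $B(r)$. It is driven by the force $\kappa(x_2,-x_1)^{\rm T}$. We set $\omega_0=-\kappa/\gamma$ and introduce the canonical angular momentum

$$\ell=mr^2\dot\theta+\int_0^r B(r')\,r'\,dr' .$$

The stationary density is

$$P\propto\exp[-mv^2/2-U+\omega_0\ell],$$

which we assume to be normalizable for an open interval of $\omega_0$. Indeed, the conservative and Lorentz forces preserve both the energy and $\ell$. The drive, friction and noise together preserve a Maxwellian centered on rigid rotation at rate $\omega_0$. Consequently $\langle\dot\theta\rangle=\omega_0$ and $\sigma=\gamma\omega_0^2\langle r^2\rangle$.

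We apply the Cramér–Rao inequality to trajectories, as in Ref. [13], with $\omega_0$ as the parameter. The Fisher information is $\operatorname{Var}\ell$ from the initial state plus $t\gamma\langle r^2\rangle/2$ from the dynamics. The mean winding angle is exactly $\omega_0t$, so

$$\operatorname{Var}[\theta(t)-\theta(0)]\ge\frac{t^2}{t\gamma\langle r^2\rangle/2+\operatorname{Var}\ell}.$$

At long times this gives

$$D_\theta\ge\frac1{\gamma\langle r^2\rangle},\qquad \mathcal Q_\theta\ge1 \tag{13}$$

for every mass, field and stable torque. The signed number of crossings of a half axis differs from the winding angle divided by $2\pi$ by at most one. Equation (13) therefore proves the bound that the simulations of Ref. [3] suggested for this current.

## V. Concluding perspective

For linear forces and linear currents, the ratio of field to friction alone limits how far the thermodynamic uncertainty relation can be violated. This answers the question of a universal weaker bound [3] for that class. The bound is sharp for a single particle and within a factor of four for arbitrary networks. The sharp bound also holds for nonlinear forces near equilibrium.

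We have not determined the optimal constant for general linear systems with $d\ge4$. It lies between (9) and $1/(1+B_0^2)$. Our bounds on $\mathcal Q$ concern long times, whereas the overdamped result [4] also holds at finite time. For nonlinear forces far from equilibrium, Eq. (11) shows that $\mathcal Q$ can fall below $1/(1+B_0^2)$ only if $\tilde D>D$. It remains open which systems allow this.

## Appendix A: Exact decomposition in three dimensions

We take $\gamma=1$ and denote complex conjugation by a bar. For real $\omega$, $\bar\chi(\omega)=\chi(-\omega)$. Dot products are bilinear.

Since $Z-Z^\dagger=-2N-2i\omega$ and $\chi^\dagger-\chi=\chi(Z-Z^\dagger)\chi^\dagger$, we have

$$i\omega S=\chi-\chi^\dagger-2\chi N\chi^\dagger .$$

The functions $\chi$ and $\chi N\chi^{\rm T}$ are analytic in the upper half plane and decay at least as $\omega^{-2}$. Their integrals, and those of their conjugates, therefore vanish. Using also $\omega\to-\omega$, we obtain from (5)

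$$j_W=-2\int_\omega\operatorname{tr}(W\chi N\chi^\dagger)=\int_\omega\operatorname{tr}\big[W(\chi-\bar\chi)N(\chi-\bar\chi)^{\rm T}\big].$$

Inserting $\chi-\bar\chi=2i\omega\chi\Gamma\bar\chi$ gives

$$j_W=-4\int_\omega\omega^2\operatorname{tr}\big[(\chi^{\rm T}W\chi)\,(\Gamma\bar\chi)N(\Gamma\bar\chi)^{\rm T}\big]. \tag{A1}$$

Let $[p]$ be the $3\times3$ matrix with $[p]x=p\times x$. For complex vectors $p,q$ and an invertible matrix $X$,

$$X^{\rm T}[p]X=\det X\,[X^{-1}p],\qquad \operatorname{tr}([p][q])=-2p\cdot q,\qquad \operatorname{adj}[p]=pp^{\rm T}.$$

We use the first identity with $X=\chi$ and with $X=(\Gamma\bar\chi)^{\rm T}$. Because $\det\Gamma=1+B_0^2$, Eq. (A1) becomes

$$j_W=(1+B_0^2)\int_\omega\mu\;a\cdot\bar b . \tag{A2}$$

To obtain $\sigma$, we set $w=n$. Define the real vector $y=(\Gamma^{\rm T})^{-1}(K^{\rm T}-\omega^2M)n$. Since $Nn=0$, we have $Kn=K^{\rm T}n$, and thus

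$$b=y-i\omega n,\qquad Zn=\Gamma^{\rm T}y-i\omega\Gamma n .$$

The symmetric part of $\Gamma$ is the identity, so

$$\operatorname{Re}(Zn\cdot\bar b)=|y|^2+\omega^2|n|^2=|b|^2 .$$

Taking the real part of (A2) gives

$$\sigma=(1+B_0^2)\int_\omega\mu\,|b|^2 . \tag{A3}$$

For the fluctuations, let $G=2i\omega\chi^\dagger W\chi$. Then $\hat\jmath=\operatorname{tr}G$ and $D_W=\int_\omega\operatorname{tr}G^2$. Every $3\times3$ matrix obeys $\operatorname{tr}G^2=(\operatorname{tr}G)^2-2\operatorname{tr}\operatorname{adj}G$. Here

$$\operatorname{adj}G=-\frac{4\omega^2}{|\det Z|^2}\,Zww^{\rm T}Z^\dagger ,$$

and therefore

$$D_W=\int_\omega\hat\jmath^{\,2}+\int_\omega\mu\,|a|^2 . \tag{A4}$$

Expanding the last term of (7) and inserting (A2)–(A4) proves (7).

## Appendix B: Bound in arbitrary dimension

We take $M=1$ and set $g=\sqrt{1+B_0^2}=1/\cos\alpha$. Then

$$\Gamma^{\rm T}\gamma^{-1}\Gamma=\gamma+B^{\rm T}\gamma^{-1}B\le g^2\gamma . \tag{B1}$$

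The proof compares (1) with an auxiliary process that has the same stationary density. That process is in turn compared with a reversible one.

### 1. Steady state

Define $C=\langle xx^{\rm T}\rangle$, $V=\langle vv^{\rm T}\rangle$ and $A=\langle vx^{\rm T}\rangle$. Stationarity of $C$ makes $A$ antisymmetric. We also set

$$\Omega=AC^{-1},\qquad c=v-\Omega x,\qquad \Pi=AC^{-1}A^{\rm T},$$

$$\Theta=\langle cc^{\rm T}\rangle=V-\Pi,\qquad E=\Theta^{-1}-V^{-1},\qquad H=\Gamma(\Theta-1).$$

The joint covariance is positive definite, because the noise acts on all velocities. Hence $C,V,\Theta>0$ and $E\ge0$. The stationary density satisfies $\nabla_v\ln P=-\Theta^{-1}c$.

Stationarity of $A$ gives $V=KC+\Gamma A$, that is,

$$Kx+\Gamma v=VC^{-1}x+\Gamma c . \tag{B2}$$

Stationarity of $V$ then gives $\operatorname{sym}(V\Omega^{\rm T}+\Gamma\Theta)=\gamma$, where sym denotes the symmetric part. Since $\Omega\Pi$ is antisymmetric,

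$$\operatorname{sym}H=-\operatorname{sym}(\Omega V)=-\operatorname{sym}(\Omega\Theta).$$

We multiply by $V^{-1}$ or $\Theta^{-1}$, take the trace, and use $\operatorname{tr}\Omega=0$. This yields $\operatorname{tr}(V^{-1}H)=\operatorname{tr}(\Theta^{-1}H)=0$, and thus

$$\operatorname{tr}(EH)=0,\qquad \operatorname{tr}(\gamma\Theta^{-1})=\operatorname{tr}\gamma . \tag{B3}$$

The entropy production rate equals the heat rate, $\sigma=\operatorname{tr}[\gamma(V-1)]$. By (B3), $\sigma=\sigma_1+\sigma_2$ with

$$\sigma_1=\operatorname{tr}[\gamma(\Theta+\Theta^{-1}-2)],\qquad \sigma_2=\operatorname{tr}(\gamma\Pi).$$

We need two bounds on $e=\operatorname{tr}(\gamma E)$. First, (B3) gives

$$\sigma-e=\operatorname{tr}[\gamma(V+V^{-1}-2)]\ge0 .$$

Second, $\operatorname{tr}(EH)=0$ means $e=\operatorname{tr}(E\Gamma\Theta)$. The Cauchy–Schwarz inequality and (B1) then give

$$e^2\le e\,g^2\operatorname{tr}(\gamma\Theta E\Theta)\le e\,g^2\sigma_2 ,$$

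where we used $\Theta E\Theta=\Pi-\Pi V^{-1}\Pi\le\Pi$. Thus $e-\sigma_2\le e\sin^2\alpha\le\sigma\sin^2\alpha$, and

$$\sigma_1+e\le(1+\sin^2\alpha)\,\sigma . \tag{B4}$$

### 2. Auxiliary process

Consider the generator

$$\mathcal L'h=\mathcal Lh+P^{-1}\nabla_v\cdot\big[P\,(g\gamma-\Gamma^{\rm T})\nabla_vh\big]. \tag{B5}$$

It has the same stationary density $P$, and hence the same mean current $j_W$. It describes a linear process with noise covariance $2g\gamma$. By (B2), its force is

$$f'=-VC^{-1}x-H\Theta^{-1}c-g\gamma\Theta^{-1}c .$$

This process is stable by Lyapunov's theorem, since it has a positive definite stationary covariance and noise on all velocities.

Let $\phi$ and $\phi'$ be the quadratic solutions of $-\mathcal L\phi=-\mathcal L'\phi'=\dot J-j_W$. Set

$$p=\gamma^{1/2}\nabla_v\phi,\qquad p'=\gamma^{1/2}\nabla_v\phi',\qquad q=g^{-1}\gamma^{-1/2}\Gamma^{\rm T}\nabla_v\phi .$$

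With $\|p\|^2=\langle p\cdot p\rangle$, Eq. (10) gives $D_W=\|p\|^2$ and $D_W'=g\|p'\|^2$.

The difference $\delta=\phi'-\phi$ obeys $\mathcal L'\delta=(\mathcal L-\mathcal L')\phi$. We multiply by $\delta$ and average, using $\langle\delta\,\mathcal L'\delta\rangle=-g\langle\nabla_v\delta\cdot\gamma\nabla_v\delta\rangle$ and (B5). The result is

$$\langle(p'-p)\cdot(p'-q)\rangle=0 .$$

Thus $p'$ lies on the sphere whose diameter joins $p$ and $q$, and

$$\|p'\|\le\tfrac12\big(\|p+q\|+\|p-q\|\big).$$

The antisymmetry of $B$ gives

$$\|p\pm q\|^2\le g^{-2}[(g\pm1)^2+B_0^2]\,\|p\|^2=2(1\pm\cos\alpha)\|p\|^2 .$$

Combining the last two inequalities yields

$$D_W'\le g\,(1+\sin\alpha)\,D_W . \tag{B6}$$

### 3. Precision of the auxiliary process

Let $S'$ be the spectral density of the auxiliary process, and write

$$S'=S_r^{1/2}(1+Y)S_r^{1/2},\qquad S_r=\operatorname{Re}S' .$$

The matrix $Y$ is Hermitian and antisymmetric. Its eigenvalues lie in $(-1,1)$ and are distributed symmetrically about zero. Define the Hermitian matrix

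$$G'=i\omega(1+Y)^{1/2}S_r^{1/2}WS_r^{1/2}(1+Y)^{1/2}.$$

By (5), $j_W=\int_\omega\operatorname{tr}G'$ and $D'_W=\int_\omega\operatorname{tr}G'^2$.

Since $1-Y^2$ is symmetric and $W$ is antisymmetric, $\operatorname{tr}[G'(1-Y)]=0$. Hence $j_W=\int_\omega\operatorname{tr}(G'Y)$, and

$$j_W^2\le D'_W\int_\omega\operatorname{tr}Y^2 . \tag{B7}$$

This step is a Gaussian counterpart of the symmetrization used to derive uncertainty relations from the fluctuation theorem [14].

To bound the integral, we introduce a reference process with the same noise as the auxiliary one and with the force

$$f^0=-VC^{-1}x-g\gamma V^{-1}v .$$

Its stationary covariance is $\operatorname{diag}(C,V)$, so it is also stable. Its inverse response function is $Z_0=VC^{-1}-\omega^2-i\omega g\gamma V^{-1}$. The imaginary part of $Z_0^\dagger\gamma^{-1}Z_0$ vanishes, so its spectral density $S_0$ is real.

Let $Z'$ be the inverse response function of the auxiliary process, and set

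$$L=\gamma^{-1/2}Z_0Z'^{-1}\gamma^{1/2},\qquad \Delta=f^0-f' .$$

The matrix $LL^\dagger$ has the same eigenvalues as $S_0^{-1}S'$. Averaging in the auxiliary process gives

$$I\equiv\langle\Delta\cdot(g\gamma)^{-1}\Delta\rangle=2\int_\omega\operatorname{tr}[(1-L)(1-L)^\dagger].$$

Because both processes are stable, $\operatorname{tr}(L-1)-\ln\det L$ is analytic in the upper half plane. On the branch that vanishes at infinity it decays as $\omega^{-2}$, so its integral is zero. This leads to the classical spectral form of the Gaussian relative entropy rate [15],

$$I=2\int_\omega\big[\operatorname{tr}(S_0^{-1}S')-d-\ln\det(S_0^{-1}S')\big].$$

As $S_0$ is real, $\operatorname{tr}(S_0^{-1}S')=\operatorname{tr}(S_0^{-1}S_r)\ge d+\ln\det(S_0^{-1}S_r)$. Therefore

$$I\ge-2\int_\omega\ln\det(1+Y)=-\int_\omega\ln\det(1-Y^2)\ge\int_\omega\operatorname{tr}Y^2 . \tag{B8}$$

It remains to evaluate $I$. We have

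$$\Delta=H\Theta^{-1}c+g\gamma\eta,\qquad \eta=\Theta^{-1}c-V^{-1}v,$$

with $\langle\eta\eta^{\rm T}\rangle=E$ and $\langle c\eta^{\rm T}\rangle=\Theta E$. The cross term in $I$ is $2\operatorname{tr}(HE)$, which vanishes by (B3). With (B1),

$$I=g^{-1}\operatorname{tr}(\gamma^{-1}H\Theta^{-1}H^{\rm T})+ge\le g(\sigma_1+e). \tag{B9}$$

Equations (B4) and (B6)–(B9) together give

$$j_W^2\le g^2(1+\sin\alpha)(1+\sin^2\alpha)\,\sigma D_W .$$

Since $g^2(1+\sin\alpha)=1/(1-\sin\alpha)$, this is Eq. (9).

## Appendix C: Velocity reversal for nonlinear forces

We split the generator as $\mathcal L=\mathcal L_0+\mathcal L_\Gamma$, with

$$\mathcal L_0=v\cdot\nabla_x+F\cdot\nabla_v,\qquad \mathcal L_\Gamma=-\Gamma v\cdot\nabla_v+\nabla_v\cdot\gamma\nabla_v .$$

Under $v\to-v$ at fixed field, $\mathcal L_0$ is odd and $\mathcal L_\Gamma$ is even.

Let $u=v+\nabla_v\ln P$. Up to the factor $-\gamma$, this is the irreversible velocity, which also underlies the response bounds of Refs. [7,8]. Because $B$ is antisymmetric and independent of $v$, $\langle B\nabla_v\ln P\cdot\nabla_vh\rangle=0$ for any function $h$. Integration by parts then gives

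$$\langle\mathcal L_\Gamma h\rangle=-\langle\Gamma u\cdot\nabla_vh\rangle . \tag{C1}$$

Choose $h=v^2/2+\ln P$. The heat rate is $-\langle\mathcal L_\Gamma v^2/2\rangle$, and $\langle\mathcal L_\Gamma\ln P\rangle=-\langle\mathcal L_0\ln P\rangle=0$. We thus recover the standard expression $\sigma=\langle u\cdot\gamma u\rangle$.

Next set $\tilde\phi(x,v)=\phi(x,-v)$. Reversing $v$ in $-\mathcal L\phi=\dot J-j$ gives

$$(\mathcal L_0-\mathcal L_\Gamma)\tilde\phi=-\dot J-j .$$

We average this equation and use stationarity, $\langle\mathcal L_0\tilde\phi\rangle=-\langle\mathcal L_\Gamma\tilde\phi\rangle$. With (C1), the result is

$$j=\langle\mathcal L_\Gamma\tilde\phi\rangle=-\langle\Gamma u\cdot\nabla_v\tilde\phi\rangle .$$

The Cauchy–Schwarz inequality and (B1) now give $j^2\le(1+B_0^2)\,\sigma\tilde D$, which is Eq. (11).
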